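\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}[mydef]{Remark}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}

\def\O{\mathbb{O}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\fx}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Octonionic Stiefel spaces]{Octonionic Stiefel spaces: the questions of James\\ and the cross-section problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
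In 1958 James introduced the space $V_k(\O^n)$ of orthonormal $k$-frames in the octonionic Hilbert space $\O^n$, $k\le n$. He asked whether it is a manifold and whether its projections are fibre maps. We answer both questions completely. The space is a topological manifold only for $k\le3$, and $V_2(\O^n)\to V_1(\O^n)$ is the only projection which is a Serre fibration. We then compute the octonionic James numbers
$$b_2=b_3=240,\quad b_4=b_5=30240,\quad b_6=1209600,\quad\dots$$
for every $k$: the projection $V_k(\O^n)\to S^{8n-1}$ has a cross-section up to homotopy if and only if $b_k$ divides $n$. This is the octonionic counterpart of the theorems of Adams, Adams--Walker and Sigrist--Suter. Exact cross-sections exist for every $k$ and infinitely many $n$, and for $k=3$ precisely when $240$ divides $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

What kind of space is formed by the orthonormal frames of an octonionic Hilbert space? Over $\R$, $\C$ and $\mathbb H$ the answer is a homogeneous manifold, because every frame extends to a unitary matrix. Over the octonions this argument is not available, and the question has been open since 1958.

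Octonionic Hilbert spaces go back to Goldstine and Horwitz \cite{GH}. Huo and Ren \cite{HR} isolated the property of the inner product which replaces linearity,
\begin{equation}\label{eq:para}
\re\fx{ax}{y}=\re(a\fx{x}{y})\qquad(a\in\O),
\end{equation}
called it \textbf{para-linearity}, and derived a Riesz representation theorem from it. Orthogonality nevertheless behaves in unfamiliar ways. For instance, $\O^2$ contains four orthonormal vectors \cite{HR2,QTY}.

The basic example is $\O^n$ with $\fx{x}{y}=\sum_jx_j\overline{y_j}$.

\begin{mydef}[\cite{James}]
The \textbf{octonionic Stiefel space} is
$$V_k(\O^n)=\{(x_1,\dots,x_k)\in(\O^n)^k:\ \fx{x_i}{x_j}=\delta_{ij}\}.$$
For $1\le q<k\le n$, the projection $\pi:V_k(\O^n)\to V_q(\O^n)$ retains the first $q$ vectors.
\end{mydef}

James asked whether $V_k(\O^n)$ is a manifold and whether $\pi$ is a fibre map. He showed that both answers are positive for $k=2$. The closest work since then is that of Qian, Tang and Yan \cite{QTY}. They proved that $V_3(\O^n)$ is a smooth manifold, that $V_{q+1}(\O^n)\to V_q(\O^n)$ is not a Serre fibration for $q\ge2$, and that $V_3(\O^n)\to V_1(\O^n)$ is not a submersion. They also studied the critical points of the defining equations for larger $k$. Huo, Ren and Xu \cite{HRX} recently reviewed these partial answers and proposed a variant of the questions. Our first theorem settles the original ones.

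\begin{thm}\label{thm:A}
Let $1\le q<k\le n$.
\begin{enumerate}
\item $V_k(\O^n)$ is a topological manifold if and only if $k\le3$. For $k\ge4$ it is not even a mod $2$ homology manifold.
\item $\pi:V_k(\O^n)\to V_q(\O^n)$ is a Serre fibration if and only if $(k,q)=(2,1)$.
\end{enumerate}
\end{thm}

The subject of \cite{James} is the existence of cross-sections, that is, of orthonormal vector fields on spheres. This problem was solved over $\R$ by Adams \cite{AdamsV}, over $\C$ by Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}, and over $\mathbb H$ by Sigrist--Suter \cite{SS}. Over $\O$ the known case is $k=2$, where a cross-section exists if and only if $240\mid n$ \cite{James,QTY2}. The classical solutions rest on fibre bundles and projective spaces. Theorem \ref{thm:A} removes the first tool, and the second does not exist beyond the Cayley plane. A complete homotopical answer is still possible.

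Let $\nu_p$ be the $p$-adic valuation. The Atiyah--Todd number $M_k$ is given by
$$\nu_p(M_k)=\max\{j+\nu_p(j):1\le j\le (k-1)/(p-1)\},$$
where an empty maximum is $0$. Put $t=e^x+e^{-x}-2$ and define rational numbers $\gamma_j$ by
\begin{equation}\label{eq:gamma}
\frac{d}{dt}\Big(\frac1{x^2}-\frac1t\Big)=\sum_{j\ge1}\gamma_jt^{j-1}
=-\frac1{240}+\frac{31\,t}{30240}-\frac{289\,t^2}{1209600}+\frac{317\,t^3}{5702400}-\cdots.
\end{equation}

\begin{mydef}
The \textbf{octonionic James number} $b_k$ is the least positive integer $b$ such that $M_k\mid 4b$ and $b\gamma_j\in\Z$ for $1\le j\le k/2$.
\end{mydef}

The first values are
\begin{equation}\label{eq:table}
b_2=b_3=240,\quad b_4=b_5=30240,\quad b_6=1209600,\quad b_7=3628800,\quad b_8=39916800.
\end{equation}

\begin{thm}[Cross-section theorem]\label{thm:B}
For $2\le k\le n$ the following are equivalent.
\begin{enumerate}
\item $b_k$ divides $n$.
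\item There is a map $\sigma:S^{8n-1}\to V_k(\O^n)$ such that $\pi\sigma$ is homotopic to the identity.
\item For every $\varepsilon>0$ there are continuous maps $x_1,\dots,x_k:S^{8n-1}\to\O^n$, with $x_1$ the inclusion, such that $|\fx{x_i}{x_j}-\delta_{ij}|<\varepsilon$ everywhere for all $i,j$.
\end{enumerate}
\end{thm}

Since $\pi$ is not a fibration, exact cross-sections need an additional argument.

\begin{thm}\label{thm:C}
The projection $V_3(\O^n)\to S^{8n-1}$ has a cross-section if and only if $240\mid n$. For every $k\ge2$ there is a positive multiple $N_k$ of $b_k$ such that $V_k(\O^n)\to S^{8n-1}$ has a cross-section whenever $N_k\mid n$.
\end{thm}

We do not determine whether one can take $N_k=b_k$ for $k\ge4$.

Theorem \ref{thm:A} is proved by applying Smith theory to groups of sign changes. For Theorem \ref{thm:B} we need a substitute for the missing projective space. Para-linearity identifies the Lagrange multipliers of the frame equations with Hermitian octonionic matrices. We show that the multipliers of least index have the homotopy type of
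$$R_k=\bigcup_{u\in S^6}\C_uP^{k-1},$$
the union of the projective spaces over all complex subfields $\C_u\subset\O$. This space carries a canonical $8$-plane bundle, whose $J$-order turns out to be $b_k$.

Several ideas are borrowed. Studying an intersection of quadrics through the index of its multipliers is the method of Agrachev \cite{Agrachev}. Connectivity results for such intersections appear in \cite{LL}. The reduction to a $J$-order follows the pattern of \cite{Atiyah,AT}. Lemma \ref{lem:subm} combines the microfibration technique of Weiss \cite{Weiss} with the metastable obstruction theory for sections found, for example, in \cite{KW}.

\section{Preliminaries}

This section fixes the notation and states the topological results that we use.

\subsection{Octonions}
We use the basis $e_0=1,e_1,\dots,e_7$ of \cite{HR}. Thus $e_0,\dots,e_3$ span $\mathbb H$, $e_{i+4}=e_ie_4$ for $i\le3$, and $(ae_4)(ce_4)=-\bar ca$ for $a,c\in\mathbb H$. Left multiplication $L_a$ has transpose $L_{\bar a}$. For orthonormal imaginary $a,c$ we have $L_a^2=-1$ and $L_aL_c=-L_cL_a$. For a unit imaginary $u\in S^6$ put $\C_u=\R+\R u$; then $\O$ is a left vector space over $\C_u$.

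Write $\fx{\cdot}{\cdot}_\R=\re\fx{\cdot}{\cdot}$. By \eqref{eq:para}, $\fx{x}{y}=0$ if and only if $y$ is real orthogonal to $\O x$.

\subsection{Hermitian matrices}
Let $\Herm_k$ be the space of Hermitian octonionic $k\times k$ matrices, with inner product $A\cdot B=\sum\re(a_{ij}\overline{b_{ij}})$. Its traceless part $W$ has dimension
$$m=(k-1)(4k+1)<4k^2.$$
A matrix $A\in\Herm_k$ acts by left multiplication as a symmetric operator on $\O^k=\R^{8k}$. Eigenvalues, kernels and positivity always refer to this operator, while $\tr A=\sum a_{ii}$.

We regard $X=(x_1,\dots,x_k)\in(\O^n)^k$ as a matrix with rows $x_i$, so that $A$ acts on each of its $n$ columns. Let $\Phi(X)=(\fx{x_i}{x_j})\in\Herm_k$ be the Gram matrix and $\Phi_0(X)\in W$ its traceless part. Then $V_k(\O^n)=\Phi^{-1}(I)$.

\begin{lemma}\label{lem:basic}
Let $A\in\Herm_k$.
\begin{enumerate}
\item $\fx{AX}{X}_\R=A\cdot\Phi(X)$. In particular, $\Phi$ is a submersion at $X$ unless $AX=0$ for some $A\ne0$.
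\item If $\Phi(X)=I$ and the $i$-th row of $AX$ vanishes, then $\re a_{ij}=0$ for all $j$.
\item If $A\neq0$ and $\tr A\le0$, then $A$ has at least $8$ negative eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow from $\fx{a_{ih}x_h}{x_j}_\R=\re(a_{ih}\fx{x_h}{x_j})$, which is \eqref{eq:para}. In (3), a negative diagonal entry gives a negative subspace of dimension $8$. If there is none, the diagonal vanishes and some $a_{ij}\neq0$. Then $A$ is negative on the vectors with $v_i=-a_{ij}v_j$ and all other coordinates zero.
\end{proof}

\subsection{Topological tools}
We use the triangulability and the local conic structure of semialgebraic sets without further comment.

\begin{thm}[Smith inequality, {\cite[Chapter III]{Bredon}}]\label{thm:smith}
If a finite $2$-group $\Gamma$ acts linearly on a compact semialgebraic pair $(K,L)$, then
$$\dim H_*(K^\Gamma,L^\Gamma;\Z/2)\le\dim H_*(K,L;\Z/2).$$
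\end{thm}

\begin{thm}[\cite{Michael}]\label{thm:select}
Let $K$ be a compact polyhedron of dimension at most $d$, let $K_0\subset K$ be closed, and let $E$ be an open subset of the product of $K$ with a Banach space. If the slice $E_x$ is $(d-1)$-connected for each $x\notin K_0$, then every continuous section of $E$ over $K_0$ extends over $K$.
\end{thm}

Indeed, the section extends to a neighbourhood of $K_0$ by openness. The slices are closed in the completely metrizable space $E$, and they form a lower semicontinuous, equi-locally contractible family. So \cite[Theorem 1.2]{Michael} applies.

For a finite connected complex $K$, let $J:\KO(K)\to\widetilde J(K)$ be the quotient by stable fibre homotopy equivalence. The group $\widetilde J(K)$ is finite \cite{Atiyah}. Let $\sh$ be the multiplicative characteristic class associated with $\sinh(x/2)/(x/2)$.

\begin{thm}[\cite{AdamsJ,Quillen,AW}]\label{thm:J}\
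\begin{enumerate}
\item $\widetilde J(K)_{(p)}=\KO(K)_{(p)}/(\psi^g-1)\KO(K)_{(p)}$. Here $g=3$ if $p=2$, and $g$ generates $(\Z/p^2)^\times$ if $p$ is odd.
\item If $J(\alpha)=0$, then $\sh\alpha\in\ch K(K)$. Conversely, suppose that $\KO(K)$ is torsion free, $w_1(\alpha)=w_2(\alpha)=0$, and $\sh\alpha=1+\ch(\alpha'\otimes\C)$ for some $\alpha'\in\KO(K)$. Then $J(\alpha)=0$.
\item The Hopf bundle over $\C P^{k-1}$ has $J$-order $M_k$.
\end{enumerate}
\end{thm}

\section{The questions of James}

The positive cases of Theorem \ref{thm:A} are known \cite{James,QTY}. They follow from the next lemma, which is due to \cite{QTY}. We include a proof because the lemma is needed again.

\begin{lemma}\label{lem:reg}
Let $k\le3$, let $X\in V_k(\O^N)$ for some $N$, and let $A\in\Herm_k$. If $AX=0$, then $A=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $A$ is purely imaginary. This settles $k\le2$. Let $k=3$. After a rotation of $\R^3$, the entries $a=a_{12}$, $b=a_{13}$, $c=a_{23}$ are mutually orthogonal. The equations are
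$$ax_2+bx_3=0,\qquad cx_3=ax_1,\qquad cx_2=-bx_1.$$
They give $|a|=|b|=|c|$, and if $A\ne0$ we may take this number to be $1$. Then
$$0=(L_aL_cL_b-L_bL_cL_a)x_1=2L_aL_cL_bx_1,$$
which is impossible.
\end{proof}

The negative cases come from a Lorentz form hidden in the inner product. Put $f_i=e_{i-1}$ and $f_i'=\overline{f_i}\,e_4$ for $1\le i\le4$. For $i\ne j$ we have
\begin{equation}\label{eq:lorentz}
f_i'\,\overline{f_j'}=f_j\overline{f_i}=-f_i\overline{f_j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
For $k\le3$ use Lemmas \ref{lem:basic}(1) and \ref{lem:reg}. Let $k\ge4$.

The automorphisms $g$ of $\O$ which change the signs of $e_1,e_2,e_4$ independently form a group $(\Z/2)^3$. It acts on the lines $\R e_i$ by eight distinct characters $\chi_i$. Let it act on matrices by
$$x_{ij}\mapsto\epsilon_i\delta_j\,g(x_{ij}),$$
where $\epsilon_i=\chi_{i-1}(g)$ for $i\le4$, $\delta_3=\chi_4(g)$, and all other signs are $1$. For each $j\ge4$, adjoin the involution which changes the sign of column $j$, and also of row $j+1$ if $j<k$. We obtain a $2$-group $\Gamma$ of orthogonal maps preserving $V_k(\O^n)$.

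In a fixed frame, a row with index $i\ge5$ is $\pm$ the $(i-1)$-st standard vector. The first four rows are
$$x_i=(w_i^1f_i,\ w_i^2f_i,\ w_i^3f_i',\ 0,\dots,0),\qquad w_i\in S^2\subset\R^3.$$
By \eqref{eq:lorentz}, these rows are orthonormal if and only if the $w_i$ are pairwise orthogonal for the form $(w^1)^2+(w^2)^2-(w^3)^2$.

Four pairwise orthogonal non-null vectors would be linearly independent, so some $w_i$ is a null vector $w$. On the plane $w^\perp$ the form has rank one and radical $\R w$. Hence at least three of the four vectors equal $\pm w$, and the remaining one is an arbitrary point of the circle $S^2\cap w^\perp$. The null vector $w$ itself moves on a circle. Therefore, near a frame $X_0$ with $w_1=\dots=w_4$, the fixed set is homeomorphic to
$$\R\times(\text{the union of the four coordinate axes in }\R^4).$$
Its link has the homology of the suspension of eight points, of total dimension $8$.

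This link is the fixed set of the link of $X_0$ in $V_k(\O^n)$. By Theorem \ref{thm:smith}, the mod $2$ homology of the latter has total dimension at least $8$. At a point of a homology manifold the total dimension is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
For $k=2$ the map $\pi$ is the sphere bundle of the vector bundle with fibres $(\O x)^\perp$. Let $k\ge3$. For $0\le\theta\le\pi/4$ put
$$x_1=(\cos\theta\,f_1,\ \sin\theta\,f_1',\ 0,\dots,0),\qquad x_2=(\sin\theta\,f_2,\ \cos\theta\,f_2',\ 0,\dots,0),$$
and let $x_i$ be the $i$-th standard vector for $2<i<k$. By \eqref{eq:lorentz}, the first $q$ of these vectors describe an arc in $V_q(\O^n)$. Let $K$ be its inverse image under $\pi$, and let $L$ be the fibre over $\theta=0$.

Consider the involution which changes the signs of rows $1,2,k$ and of columns $1,2$. It preserves $K$ and $L$. In a fixed frame, rows $1,2,k$ lie in $\O^2$. There is no fixed frame in $L$: we would have $x_1=(1,0)$, and $x_2,x_k$ would be orthogonal unit vectors in $0\oplus\O$. There is a fixed frame over $\theta=\pi/4$, obtained by adding $x_k=(f_3,f_3',0,\dots,0)/\sqrt2$.

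By Theorem \ref{thm:smith}, $H_*(K,L;\Z/2)\ne0$. If $\pi$ were a Serre fibration, the inclusion $L\subset K$ would be a weak equivalence.
\end{proof}

\section{Rank one projections}

We now construct the space which takes the place of an octonionic projective space.

\begin{mydef}
Put
\begin{align*}
R_k&=\{ww^*:\ w\in\C_u^k,\ |w|=1,\ u\in S^6\}\subset\Herm_k,\\
U_k&=\{A\in\Herm_k:\ \tr A<0,\ A\text{ has }8k-8\text{ positive eigenvalues}\}.
\end{align*}
\end{mydef}

By Lemma \ref{lem:basic}(3), the other eight eigenvalues of $A\in U_k$ are negative. So $U_k$ is open, and the negative eigenspaces form an $8$-plane bundle $\xi$ over it.

A matrix $Q=ww^*\in R_k$ has trace $1$ and acts as the orthogonal projection onto $w\O$. We embed $R_k$ in $U_k$ by
$$Q\mapsto I-(k+1)Q.$$
Then $\xi_Q$ is the range of $Q$. To compare the two spaces we need a lemma.

For a column $a\in\O^j$ define $L_a:\O\to\O^j$ by $o\mapsto(a_io)$, so that $L_a^Tv=\sum\overline{a_i}v_i$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\im a\in\R^j\otimes\im\O$, and put $\sigma'=\sigma_2+\sigma_3+\cdots$. The cone $\mathcal N=\bigcup_u\C_u^j$ is given by $\sigma'=0$.

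\begin{lemma}\label{lem:omega}
Let $\Omega$ be the set of $a\in\O^j$ such that some $A\in\Herm_j$ of negative trace is positive definite on $\ker L_a^T$. Then
$$\Omega=\{\re a\ne0\}\cup\{\sigma_1>\sigma'\},$$
and the inclusion $\mathcal N\setminus0\subset\Omega$ is a weak equivalence.
\end{lemma}

\begin{proof}
It is enough to ask that $A$ be semidefinite on the kernel, since we can add a small multiple of $I$. If $c=\re a\ne0$, then the form of $A=-(ac^T+ca^*)$ vanishes on the kernel, and $\tr A=-2|c|^2$. So $a\in\Omega$.

Let $\re a=0$. Using $O(j)$, we may assume that $a_i=\sigma_iu_i$, where the $u_i$ with $\sigma_i>0$ are orthonormal and imaginary. On the kernel we have $\sigma_1|v_1|\le\sum_{i\ge2}\sigma_i|v_i|$, whence
$$\sigma_1^2|v_1|^2\le\sigma'\sum_{i\ge2}\sigma_i|v_i|^2.$$
Thus $\operatorname{diag}(-\sigma_1^2,\sigma'\sigma_2,\sigma'\sigma_3,\dots)$ is semidefinite on the kernel. Its trace is negative if $\sigma_1>\sigma'$.

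Suppose that $\sigma_1\le\sigma'$. Choose unit vectors $t_i\in\R^2$ with $\sum\sigma_it_i=0$. For $\sigma_i>0$ put
$$x_i=8^{-1/2}\,t_i\otimes(u_ie_0,\dots,u_ie_7)\in\O^{16}.$$
For the other indices take standard vectors in additional coordinates. These rows are orthonormal, because $L_{u_i}^TL_oL_{u_h}$ is traceless for $i\ne h$ and $o\in\O$. Indeed, it is a linear combination of products of one, two or three distinct Clifford generators. Moreover $\sum\overline{a_i}x_i=0$, so every column of $X$ lies in $\ker L_a^T$. If $A$ is positive on this kernel, then $\tr A=\fx{AX}{X}_\R>0$. Hence $a\notin\Omega$.

For the last assertion, compare the two open sets in the formula with their intersections with $\mathcal N$. On the first set, shrink $\im a$ to zero. On the second, and on the overlap, shrink $\sigma_2,\sigma_3,\dots$ to zero. All three inclusions are homotopy equivalences, so the inclusion of the unions is a weak equivalence.
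\end{proof}

\begin{thm}\label{thm:RU}
The embedding $R_k\to U_k$ is a homotopy equivalence.
\end{thm}

\begin{proof}
For $k=1$ both spaces are contractible. For $k\ge2$ write
$$A=\begin{pmatrix}A'&a\\a^*&c\end{pmatrix},\qquad O_1=\{A\in U_k:\tr A'<0\},\qquad O_2=\{A\in U_k:c<0\}.$$
These open sets cover $U_k$. They meet $R_k$ in the sets $|w_k|^2<2/(k+1)$ and $|w_k|^2>1/(k+1)$, respectively. It suffices to obtain weak equivalences over $O_1$, $O_2$ and $O_1\cap O_2$.

If $A\in O_1$, then $A'\in U_{k-1}$ by interlacing. The fibre of $O_1\to U_{k-1}$ over $A'$ is given by
$$c<-\tr A',\qquad c-L_a^TA'^{-1}L_a>0.$$
Put $c_0=-\tr A'/2$. Raise $c$ to $\max(c,c_0)$, shrink $a$ to zero, and then move $c$ to $c_0$. This contracts the fibres continuously, so $O_1\to U_{k-1}$ is a homotopy equivalence. Shrinking $w_k$ retracts $R_k\cap O_1$ onto $R_{k-1}$. By induction, $R_k\cap O_1\to O_1$ is an equivalence.

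The set $O_2$ is given by
$$c<0,\qquad \tr A'<|c|,\qquad A'+|c|^{-1}L_aL_a^T>0.$$
For fixed $(a,c)$ this is a nonempty open convex condition on $A'$. Hence $O_2$ is contractible. Normalize $w=(w',w_k)$ by $w_k>0$. Then $w'$ identifies $R_k\cap O_2$ with a ball in the cone $\mathcal N\subset\O^{k-1}$, which is also contractible.

In $O_1\cap O_2$ the trace condition becomes $\tr A'<0$. The slices are still convex. Since $A'$ may be multiplied by a small positive number, a slice is nonempty exactly when $a\in\Omega$. Thus $A\mapsto a$ is an equivalence $O_1\cap O_2\to\Omega$. The corresponding part of $R_k$ is an annulus in $\mathcal N$, on which $a=-(k+1)w_kw'$. Lemma \ref{lem:omega} finishes the proof.
\end{proof}

\section{The $J$-order of the canonical bundle}

This section proves the following statement.

\begin{thm}\label{thm:order}
For $k\ge2$, the order of $J(\xi-8)$ in $\widetilde J(R_k)$ is $b_k$.
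\end{thm}

Throughout, $l=\lfloor k/2\rfloor$ and $P^j=\R P^j$.

\subsection{Description by Real bundles}
Let $Z_k=\C P^{k-1}\times S^6$, with the free involution $\tau([w],u)=([\bar w],-u)$, and let $Y_k=Z_k/\tau$. The isomorphisms $\C\cong\C_u$ give a surjection $Y_k\to R_k$. It collapses $P^{k-1}\times P^6$ to $P^{k-1}$ and is injective elsewhere. Thus
\begin{equation}\label{eq:pushout}
R_k=Y_k\cup_{P^{k-1}\times P^6}P^{k-1}.
\end{equation}

Let $H$ be the tautological line bundle. Let $\Delta$ be the bundle $S^6\times\O$ with complex structure $L_u$ over $u$. Both are Real bundles in the sense of \cite{AtiyahR}. Let $r:KR(Z_k)\to KO(Y_k)$ be the map which forgets the complex structure and descends to $Y_k$. Then, on $Y_k$,
$$\xi=r(H\Delta),\qquad r(\Delta)=8.$$
Put
$$z=H-1,\qquad t=H+\bar H-2,\qquad s=H-\bar H,\qquad \beta=\Delta-4.$$
We shall use $z+\bar z=t$, $z-\bar z=s$, $z^2=tH$ and $s^2=t(t+4)$. Through the Chern character we also regard $z,t,s$ as power series in $x=c_1(H)$.

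Since $\Delta=\C\oplus TS^6$, we have $\ch\beta=y$, a generator of $H^6(S^6;\Z)$. Let $\phi(x)=\log\big(\sinh(x/2)/(x/2)\big)$. Taylor expansion in the Chern roots of $\Delta$ gives, on $Z_k$,
\begin{equation}\label{eq:sh}
\log\sh\xi=4\phi(x)+y\,\phi'''(x),\qquad \phi'''(x)=s\sum_{j\ge1}\gamma_jt^{j-1}.
\end{equation}
The second formula follows from $\phi''=x^{-2}-t^{-1}$ and $dt/dx=s$.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $nJ(\xi-8)=0$ on $R_k$, then $b_k\mid n$.
\end{prop}

\begin{proof}
On $\C P^{k-1}\times\{u\}$ the bundle $\xi$ is $4H$, so $M_k\mid4n$. To prove that $n\gamma_j\in\Z$ for $j\le l$, we may restrict to $R_{2l}$ and assume $k=2l$.

By Theorem \ref{thm:J}(2), $\sh(n\xi)$ is the Chern character of a class in $K(Y_k)$. Its pullback to $Z_k$ is
$$f+y\,nf\phi''',\qquad f=e^{4n\phi}.$$
So the even series $f$ and the odd series $nf\phi'''$ lie in $\Z[z]/(z^k)$. This ring is free over $\Z[t]/(t^l)$ on $1,z$, and $\bar z=t-z$. It follows that
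$$f\in\Z[t]/(t^l),\qquad nf\phi'''=sG(t)+cx^{k-1},$$
with $G\in\Z[t]$ and $c\in\Z$.

The classes $f-1$ and $\beta sG$ are obtained by applying $1+\tau^*$ to $z(f-1)/t$ and $\beta zG$. By transfer they come from $K(Y_k)$. After subtracting them, we find a class in $K(Y_k)$ whose Chern character lies in the top degree and has integral $\pm c/2$.

The closed manifold $Y_k$ is stably almost complex. Indeed, its tangent bundle is stably $k\,r(H)+6\lambda$, where $\lambda$ is the line bundle of the double cover, and $k$ is even. By the differentiable Riemann--Roch theorem \cite{AH}, $c/2$ is an integer. Since $st^{l-1}=2x^{k-1}$, we can absorb the last term into $G$. Finally $f$ is a unit in $\Z[t]/(t^l)$, so \eqref{eq:sh} gives $n\gamma_j\in\Z$ for $j\le l$.
\end{proof}

\subsection{The upper bound}
The space $R_k$ has $2$-torsion, so Chern characters do not suffice. We calculate on $R_\infty$ and then restrict.

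By \cite[Section 3]{AtiyahR}, $KR(S^6,-1)$ is free of rank two. It therefore embeds in $K(S^6)$, and the identities $\bar\beta=-\beta$ and $\psi^g\beta=g^3\beta$ hold in $KR$. We have $r(\bar f)=r(f)$. Also $r\psi^g=\psi^gr$ for odd $g$, as one checks on characters of $U(N)\rtimes\Z/2$: both sides vanish on the nonidentity component.

Let $\Lambda=\Z[H^{\pm1}]\oplus\beta\,\Z[H^{\pm1}]$, mapped to $KR(Z_\infty)$. The group $z\Lambda$ is free over $\Z[t]$ on $z,\bar z,\beta z,\beta\bar z$. Hence, for $f\in z\Lambda$, the class $r(f)$ depends only on
$$f+\bar f=F(t)+\beta sG(t),\qquad F\in t\Z[t],\quad G\in\Z[t].$$
We denote this class by $[F,G]\in KO(Y_\infty)$. For odd $g$,
\begin{equation}\label{eq:psi}
\xi-8=[4t,1],\qquad\psi^g[F,G]=[\psi^gF,T_gG],\qquad T_gG=g^3\psi^g(sG)/s.
\end{equation}
In particular $\psi^3t=t(t+3)^2$ and $T_3G=27(t+1)(t+3)G(\psi^3t)$.

From $z^2=tH$ we see that the pairs coming from $z^k\Lambda$ are those with
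\begin{equation}\label{eq:ideal}
G\in(t^l),\qquad F\in\begin{cases}(t^{l+1}),&k=2l+1,\\(2t^l,t^{l+1}),&k=2l.\end{cases}
\end{equation}
Let $\mathcal M$ be the $\Z[t]$-module of pairs $(F,G)$ with $F(0)=0$ and
$$F(-4)\equiv16\,G(0)\pmod{32}.$$
It is generated by $(4t,1)$, $(8t,0)$ and $(t(t+4),0)$.

\begin{lemma}\label{lem:KO}\
\begin{enumerate}
\item The map $KO(R_\infty)\to KO(Y_\infty)$ is injective. Its image contains $[F,G]$ for $(F,G)\in\mathcal M$.
\item If $k=2l+1$ and $(F,G)\in t^l\mathcal M$, then $[F,G]$ comes from a class on $R_\infty$ which vanishes on $R_k$.
\item If $k\ge8$, the same holds for every pair satisfying \eqref{eq:ideal}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ and $\lambda$ be the canonical line bundles on $P^\infty$ and $P^6$, and let $\mu=\lambda-1$, so that $8\mu=0$. On $P^\infty\times P^6$ we have $r(1)=2+\mu$ and $r(\beta)=-4\mu$. Thus $r(f_0+\beta f_1)$ restricts to
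\begin{equation}\label{eq:restr}
2f_0(\kappa)+\mu\big(f_0(\kappa)-4f_1(\kappa)\big).
\end{equation}
Call $f_0+\beta f_1$ \emph{admissible} if $f_0(\kappa)-4f_1(\kappa)\in8\Z[\kappa]$. In that case \eqref{eq:restr} is pulled back from $P^\infty$.

(1) Use the Mayer--Vietoris sequence of \eqref{eq:pushout}. The Atiyah--Hirzebruch spectral sequence shows that $\KO{}^{-1}(P^6)$ has order at most two. It contains $\eta\mu$, where $\eta$ generates $KO^{-1}(\mathrm{pt})$, and $\eta\mu$ is nonzero on $P^1$. By the completion theorem \cite{AS}, $KO^{-1}(P^\infty\times P^6)$ is therefore spanned by
$$\eta,\quad\eta\kappa,\quad\eta\lambda,\quad\eta\kappa(1+\lambda).$$
The first two classes come from $P^\infty$. The last two come from $Y_\infty$, since $r(H)$ restricts to $\kappa(1+\lambda)$. So $KO(R_\infty)$ injects into $KO(Y_\infty)\oplus KO(P^\infty)$, and the first component determines the second.

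We have $[F,G]=r(z(F/t+\beta G))$, and $zt$ restricts to $-4(\kappa-1)$. So this representative is admissible when $F(-4)/(-4)\equiv4G(-4)\pmod 8$. This is the condition defining $\mathcal M$.

(2) The first $k$ coordinates give a section of $k\bar H$ without zeros on $\C P^{k-1}$. Pulling back the Thom class gives $\zeta\in KR(\C P^\infty,\C P^{k-1})$, whose image in the absolute group is $\pm z^k$. For $f\in\Lambda$, the class $r(\zeta f)\in KO(Y_\infty,Y_k)$ restricts on $(P^\infty,P^{k-1})\times P^6$ to the product of $\zeta|_{P^\infty}$ with \eqref{eq:restr}.

Suppose that this product is pulled back from $(P^\infty,P^{k-1})$. Then the relative Mayer--Vietoris sequence extends $r(\zeta f)$ to $(R_\infty,R_k)$. Hence $r(z^kf)$ comes from a class which vanishes on $R_k$.

This applies to admissible $f$, in particular to $H^{-l}t^j$ times $\Delta$, $8$ or $s$. Since $z^k=zt^lH^l$, these give $t^{l+j}$ times the three generators of $\mathcal M$.

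(3) The same argument applies to every $f$ once we know that $\zeta|_{P^\infty}$ is divisible by $8$. Thom classes are multiplicative, so it suffices to consider the restriction of the Real Thom class of $\C^8$ to $\R^8$, with $\Z/2$ acting by $-1$.

The representation $8\kappa$ is spin. Its equivariant $KO$-group is free over $\Z[\kappa]$ on a Thom class $U$ with Euler class $8(1-\kappa)$. Write the restricted class as $(a+a'\kappa)U$. Restriction to the origin gives
$$(1-\kappa)^8=128(1-\kappa)=8(a-a')(1-\kappa),$$
so $a-a'=16$. The inclusion $S^8\subset S^{16}$ is null-homotopic, so forgetting the action and complexifying gives $a+a'=0$. Thus $a=-a'=8$.
\end{proof}

\begin{prop}\label{prop:upper}
If $b_k\mid n$, then $nJ(\xi-8)=0$ on $R_k$.
\end{prop}

\begin{proof}
Localize at a prime $p$, and choose an odd $g$ as in Theorem \ref{thm:J}(1). The equations
$$(\psi^g-1)\sum_{j\ge1}a_jt^j=4nt,\qquad(T_g-1)\sum_{j\ge0}c_jt^j=n$$
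are triangular, with diagonal entries $g^{2j}-1$ and $g^{2j+4}-1$. So they have unique rational solutions.

We have $\KO(\C P^{2j})=t\Z[t]/(t^{j+1})$ by \cite{Fujii}. Parts (1) and (3) of Theorem \ref{thm:J} then give
\begin{equation}\label{eq:aj}
a_j\in\frac{4n}{M_{2j+1}}\,\Z_{(p)}.
\end{equation}
The group $\KO(S^6\wedge\C P^{2l})$ is free on the realifications $\alpha_j$ of $\beta zt^j$, $0\le j<l$ \cite{Fujii}. We have $\ch(\alpha_j\otimes\C)=yst^j$ and $\sh(n\alpha_0)=1+ny\phi'''$. By \eqref{eq:sh} and Theorem \ref{thm:J}(2), $J(n\alpha_0)=0$. Hence $c_j\in\Z_{(p)}$ for $j<l$.

Thus the polynomials
$$F=\sum_{2j<k}a_jt^j,\qquad G=\sum_{j<l}c_jt^j$$
are $p$-integral. By \eqref{eq:psi},
\begin{equation}\label{eq:error}
(\psi^g-1)[F,G]-n(\xi-8)=[E,E'],
\end{equation}
where $E=(\psi^g-1)F-4nt$ and $E'=(T_g-1)G-n$.

We claim that $(E,E')$ satisfies \eqref{eq:ideal}. This is clear unless $p=2$ and $k=2l$. In that case the coefficient of $t^l$ in $E$ is $-(9^l-1)a_l$. We have
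$$\nu_2(M_{2l+1})=\max\{\nu_2(M_{2l}),\,2l+1+\nu_2(l)\},\qquad\nu_2(4n)\ge\nu_2(M_{2l})\ge2l-1.$$
So $\nu_2(a_l)\ge-2-\nu_2(l)$ by \eqref{eq:aj}. Since $\nu_2(9^l-1)=3+\nu_2(l)$, the coefficient is even, as claimed.

Let $p$ be odd. Then $[E,E']$ vanishes on $Y_k$, because $z^k$ does. By \eqref{eq:pushout}, the map $KO(R_k)\to KO(Y_k)$ is an isomorphism away from $2$. So \eqref{eq:error} proves the assertion at $p$.

Let $p=2$. By \eqref{eq:table}, $\nu_2(b_k)$ equals $4,4,5,5,8,8,8$ for $k=2,\dots,8$. Since $R_k\subset R_{k+1}$, it suffices to treat $k=3$, $k=5$ and $k\ge8$. Direct calculation gives
$$a_1=n/2,\qquad c_0=n/80,\qquad a_2=-3c_0.$$
For $k=3$ we add the $2$-integral term $a_2t^2$ to $F$. Then in all cases
$$F(-4)\equiv-2n-48c_0\equiv16G(0)\pmod{32}.$$
By Lemma \ref{lem:KO}(1), equation \eqref{eq:error} holds on $R_\infty$. It remains to show that its right side vanishes on $R_k$.

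For $k\ge8$ this is Lemma \ref{lem:KO}(3). For the other two cases, note that $E(-4)=16n$, because $\psi^3t$ takes the value $-4$ at $t=-4$.
\begin{itemize}
\item If $k=3$, then $(E/t)(-4)=-4n\equiv0\pmod{32}$, and $(E'/t)(0)=108c_0$ is even.
\item If $k=5$, then $(E/t^2)(-4)=n\equiv0\pmod{32}$, and $(E'/t^2)(0)=27(c_0+54c_1)$ is even.
\end{itemize}
In both cases $(E,E')\in t^l\mathcal M$, and Lemma \ref{lem:KO}(2) applies.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together prove Theorem \ref{thm:order}.

\section{Cross-section theorem}

It remains to pass from the bundle $\xi$ to actual frames. We begin with a general lemma which replaces the homotopy lifting property.

\begin{lemma}\label{lem:subm}
Let $\pi:E\to S^d$ be a smooth submersion with $c$-connected fibres, where $1\le c<d\le2c+1$. Suppose that there are a closed stably framed $d$-manifold $M$ and a map $f:M\to E$ such that $\pi f$ has degree $\pm1$. Then $\pi$ has a continuous section.
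\end{lemma}

\begin{proof}
Replacing $E$ by a fibrewise tubular neighbourhood, we may assume that it is open in $S^d\times\R^N$. A sphere in $E$ of dimension at most $c$ projects to a null-homotopic sphere, and the null-homotopy lifts by Theorem \ref{thm:select}. So $E$ is $c$-connected. By the Freudenthal theorem, $\pi_d(E)\to\pi_d^s(E)$ is onto. The stable class of $(M,f)$ therefore gives a map $(g,v):S^d\to E$ with $\deg g=1$.

For $x\in S^d$ consider the open set
$$J_x=\{(a,e)\in\R^{d+1}\times\R^N:\ a\ne0\text{ or }e\in E_x\}.$$
Its defining open cover exhibits it as the join $S^d*E_x$, up to homotopy. Let $\mathcal F_x$ be the space of maps $D^{d+1}\to J_x$ which equal $a\mapsto(a,0)$ on the boundary. Define
$$\iota:E_x\to\mathcal F_x,\qquad\iota(e)(a)=(a,(1-|a|)e).$$
Up to homotopy, $\iota$ is the suspension map $E_x\to\Omega^{d+1}\Sigma^{d+1}E_x$. Its homotopy fibres are thus $2c$-connected.

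Choose a continuous function $\chi$ with $\chi(1)=1$ and $\chi(0)=\chi(2)=0$. The formula
$$\rho\omega\mapsto\big(\rho\,g(\omega)-x,\ \chi(\rho)v(\omega)\big),\qquad0\le\rho\le2,\quad\omega\in S^d,$$
maps a disc into $J_x$. Indeed, the first component vanishes only when $\rho=1$ and $g(\omega)=x$. On the boundary, the first component is homotopic to $\omega$ through nonvanishing maps, continuously in $x$. Attaching this homotopy as a collar, we obtain a continuous family $\varphi(x)\in\mathcal F_x$.

Let $\mathcal P_x$ be the homotopy fibre of $\iota$ over $\varphi(x)$. It consists of a point $e\in E_x$ and a path from $\iota(e)$ to $\varphi(x)$. After we subtract the straight path, the $\mathcal P_x$ become the slices of an open subset of the product of $S^d$ with a fixed Banach space. They are $(d-1)$-connected, so Theorem \ref{thm:select} gives a section. Its component $e$ is a section of $E$.
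\end{proof}

From now on $d=8n-1$ and $n\ge4k^2$. The latter inequality holds whenever $b_k\mid n$. Indeed, $b_k\ge240$ for $k\ge2$, and $b_k\ge M_k/4\ge27\cdot2^{k-3}$ for $k\ge8$.

For $0<\varepsilon<1$ put
$$E^\varepsilon=\{X:\ |x_1|=1,\ |\fx{x_i}{x_j}-\delta_{ij}|<\varepsilon\text{ for all }i,j\}.$$
Let $C$ be the compact set of frames $X\in V_k(\O^n)$ for which there is a nonzero $A\in\Herm_k$ such that $a_{11}=0$ and rows $2,\dots,k$ of $AX$ vanish. Put
$$E^0=V_k(\O^n)\setminus C.$$
By Lemma \ref{lem:basic}, the $m$ equations for $x_2,\dots,x_k$ are independent at each point of $E^0$ when $x_1$ is held fixed. Thus $X\mapsto x_1$ is a submersion $E^\varepsilon\to S^d$ for $0\le\varepsilon<1$.

\begin{lemma}\label{lem:fibres}
The fibres of these submersions are $4n$-connected. The set $C$ has codimension at least $16n-m$ in $(\O^n)^k$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $j\le4n$, and let $X$ map $S^j$ into the fibre over $x_1$. Extend its rows to $D^{j+1}$ arbitrarily, keeping $x_1$ constant. Fix $\delta>0$. Given at most $2k$ vectors $v_i$, consider the cone
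$$\Big\{u:\ \sum|\fx{u}{v_i}|^2<\delta^2|u|^2\Big\}.$$
The quadratic form on the left has rank at most $16k$. So the cone has the homotopy type of a sphere of dimension at least $8n-16k-1>4n$. By Theorem \ref{thm:select}, we can choose successively unit vector fields $x_2',\dots,x_k'$ on $D^{j+1}$ whose inner products with all the $x_i$ and with each other have modulus less than $\delta$. For small $\delta$, the homotopy $\cos\theta\,x_i+\sin\theta\,x_i'$, $i\ge2$, stays in the fibre. It ends at a map which extends over the disc.

Let $\varepsilon=0$. Call a frame \emph{free} if $\sum a_ix_i=0$ with $a_i\in\O$ forces all $a_i=0$. Free frames lie outside $C$. With $x_1$ fixed, each nontrivial relation imposes $8n$ linear conditions on the other rows. So the non-free tuples form a semialgebraic set of codimension at least $8n-8k$. Inside a submanifold of codimension at most $m$, they have codimension at least $8n-8k-m\ge4n+2$. Removing them does not change homotopy groups in degrees up to $4n$.

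The orthonormal $(j+1)$-frames whose first $j$ vectors are free form an $S^{8(n-j)-1}$-bundle over the free $j$-frames. By induction on $j$, the free $k$-frames beginning with $x_1$ form a $4n$-connected space. Hence so does the fibre of $E^0$.

Finally let $X\in C$, with multiplier $A$. By Lemma \ref{lem:basic}(2), $A$ has zero diagonal. Some $a_{ij}$ with $i,j\ge2$ is nonzero, since otherwise $a_{i1}x_1=0$ would give $A=0$. Rows $i$ and $j$ of $AX$ then impose $16n$ independent linear conditions on $X$. As $A$ varies in a space of dimension $m$, the estimate follows.
\end{proof}

Let $D$ be the unit ball of $W$. Put
$$\alpha=(k(k-1))^{-1/2},\qquad A_0=\alpha\operatorname{diag}(1-k,1,\dots,1)\in\partial D.$$
For $0\le\varepsilon<\alpha/2$, let $K_\varepsilon$ be the set of $A\in\partial D$ whose ninth smallest eigenvalue is at least $\varepsilon$. This compact semialgebraic set contains $A_0$. By Lemma \ref{lem:basic}(3), the negative eigenspaces form an $8$-plane bundle over it, again denoted by $\xi$.

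\begin{lemma}\label{lem:framed}
Suppose that $n\xi$ is fibre homotopy trivial over $K_\varepsilon$. Then there are a closed stably framed $d$-manifold $M$ and a map $X:M\to(\O^n)^k$ such that
$$|X|=1,\qquad|\Phi_0(X)|\le2\varepsilon,\qquad x_1\ne0,\qquad\deg(x_1/|x_1|)=\pm1.$$
If $\varepsilon=0$, we can also arrange that $\sqrt k\,X$ takes values in $E^0$.
\end{lemma}

\begin{proof}
The trivialization is a family of unit vectors $X(y,A)\in\xi_A^{\,n}\subset(\O^n)^k$, where $y\in S^d$ and $A\in K_\varepsilon$. At $A=A_0$ only the first row is nonzero, and it has degree $\pm1$ as a function of $y$.

For $A\in\partial D\setminus K_\varepsilon$, the cone $\fx{AX}{X}_\R<\varepsilon|X|^2$ has the homotopy type of a sphere of dimension at least $9n-1$. Since $n>m$, Theorem \ref{thm:select} extends $X$ to a unit vector field on $S^d\times\partial D$ with
\begin{equation}\label{eq:neg}
A\cdot\Phi_0(X(y,A))<\varepsilon.
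\end{equation}
Since $d+m<8nk-1$, it extends further to a unit vector field on $S^d\times D$. We may take it to be smooth.

If $\varepsilon>0$, put $h=\Phi_0(X)-\varepsilon A-B$, where $B$ is a very small regular value of $\Phi_0(X)-\varepsilon A$. If $\varepsilon=0$, first perturb $X$ so that $\sqrt k\,X$ misses $C$. This is possible because $d+m<16n-m-1$. Then make $\sqrt k\,X$ transverse to $E^0$, and put $h=\Phi_0(X)$.

In both cases $0$ is a regular value of $h$, and $A\cdot h<0$ on $S^d\times\partial D$ by \eqref{eq:neg}. So $M=h^{-1}(0)$ is a closed stably framed $d$-manifold, and $|\Phi_0(X)|\le2\varepsilon$ on it.

It remains to compute the degree. Choose $\delta>0$ so small that $x_1$ has no zero over the cap $\{A\in D:A_0\cdot A\ge1-\delta\}$. Put
$$A_1=(1-\delta)A_0,\qquad h'(y,A)=A_1-A.$$
On the boundary, $A\cdot h'<0$. At a point where $x_1=0$ we have $A_0\cdot h'>0$ by the choice of $\delta$. At such a point also $A_0\cdot\Phi_0(X)=\alpha$, so that $A_0\cdot h\ge\alpha-2\varepsilon>0$.

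Therefore the linear homotopy from $h$ to $h'$ has no zeros on the boundary or where $x_1=0$. After a small perturbation, its zero set is an oriented cobordism from $M$ to $S^d\times\{A_1\}$ on which $x_1\ne0$. The degree on the second end is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first show that (2) implies (1). For $Q\in R_k$ and $X\in V_k(\O^n)$, Lemma \ref{lem:basic}(1) gives $|QX|^2=Q\cdot I=1$. So $(Q,y)\mapsto Q\sigma(y)$ is a fibrewise map from $R_k\times S^{8n-1}$ to the sphere bundle of $n\xi$. Over $Q=\operatorname{diag}(1,0,\dots,0)$ it equals $\pi\sigma$, which has degree one. As $R_k$ is connected, the map is a fibre homotopy equivalence. Theorem \ref{thm:order} gives $b_k\mid n$.

Next, (1) implies (3). By Theorem \ref{thm:order}, $n\xi$ is stably fibre homotopy trivial over $R_k$. Since $8n>\dim R_k+1=2k+5$, it is fibre homotopy trivial there. By Theorem \ref{thm:RU} the same holds over $U_k$. For small $\varepsilon'>0$, the map $A\mapsto A-\frac{\varepsilon'}2I$ sends $K_{\varepsilon'}$ into $U_k$ and preserves $\xi$. So Lemma \ref{lem:framed} applies. If $\varepsilon'$ is small enough, then $X/|x_1|$ maps $M$ into $E^\varepsilon$. Lemmas \ref{lem:subm} and \ref{lem:fibres}, with $c=4n$, give a section of $E^\varepsilon$.

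Finally, (3) implies (2). The compact semialgebraic set $V_k(\O^n)$ is a retract of a neighbourhood, and this neighbourhood contains $E^\varepsilon$ for small $\varepsilon$. Composing a section with the retraction gives a map $\sigma$ such that $\pi\sigma$ is close to the identity, hence homotopic to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemmas \ref{lem:subm}, \ref{lem:fibres} and \ref{lem:framed}, a cross-section exists as soon as $n\ge4k^2$ and $n\xi$ is fibre homotopy trivial over $K_0$. The space $K_0$ is a finite complex of dimension less than $m$, so $\xi$ has finite $J$-order over it. We may take for $N_k$ any common multiple of this order and $b_k$.

Let $k=3$. The necessity of $240\mid n$ follows from Theorem \ref{thm:B}. For sufficiency, it is enough to show that $\xi$ over $K_0$ is pulled back from $U_3$.

Fix $A\in K_0$. The Gram matrices $\Phi(X)$ with $AX=0$, where $X$ has any number of columns, form a convex cone. This cone is closed, since it is generated by a compact set of matrices of trace one. By Lemma \ref{lem:reg} it does not contain $I$. So there is a matrix $A^\sharp\in\Herm_3$ of negative trace which is semidefinite on $\ker A$. Adding a small multiple of $I$ makes it positive definite there.

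These conditions are convex in $A^\sharp$ and open in $A$. By a partition of unity, we may take $A^\sharp$ to depend continuously on $A$. By compactness, there is $\delta>0$ such that $A+\delta A^\sharp$ is positive definite on $\xi_A^\perp$ for every $A\in K_0$. Then $A+\delta A^\sharp\in U_3$. Its negative eigenspace is complementary to $\xi_A^\perp$, and so projects isomorphically onto $\xi_A$. This completes the proof.
\end{proof}

\begin{rem}
The restriction $k=3$ enters the last argument only through Lemma \ref{lem:reg}, which fails for $k\ge4$ by Theorem \ref{thm:A}. The singularities of $V_k(\O^n)$ are thus the only obstacle in our proof to making the sections of Theorem \ref{thm:B} exact.
\end{rem}

\end{document}
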